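# Identification of ferroelectric wall pinning mechanisms from five wall passages: uniqueness and optimal accuracy

Claude

*Autonomous unpublished manuscript*

Time-lapse piezoresponse force microscopy (PFM) shows where ferroelectric walls slow down, and machine learning has linked this slowing to nearby ferroelastic walls. We ask when such movies determine the mechanism of pinning. We work with a local force balance containing four unknown fields: wall energy, built-in bias, dry friction and drag. A single passage of a wall through the imaged window can be explained exactly by any one of these fields alone. Three passages never separate them, and four generic passages fail on small windows. We prove that five generic passages, including both polarities, determine all four fields, and we give a closed reconstruction formula. For a medium of smoothness $s>2$ and an arbitrary segmentation error of size $\varepsilon$, a convex estimator recovers the wall energy with error $O(\varepsilon^{(s+1)/(s+2)})$ and the other fields with error $O(\varepsilon^{s/(s+2)})$. No algorithm and no finite number of additional passages can improve these exponents. The results are theoretical.

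---

The coercive field, losses and endurance of a ferroelectric depend on how its domain walls interact with the microstructure.[1] An obstacle can change the energy of a wall, favor one polarization state, impose a threshold on motion, or increase the drag. These mechanisms respond differently to poling and cycling, so it matters which one is at work.

PFM has given access to several of their signatures. Wall roughness indicates the statistical type of the disorder,[2] and nucleation voltages of opposite sign separate its random-field and random-bond parts at nucleation sites.[3] Liu, Proksch, Wong, Ziatdinov and Kalinin[4] combined neural segmentation of a switching movie with a rotationally invariant variational autoencoder (rVAE). They associated pinning of 180° walls with two factors: coincidence with ferroelastic walls, and an unequal distribution of ferroelastic walls on the two sides. Their measure of pinning is qualitative, namely the intensity of the decoded wall.

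Other studies have mapped effective energy landscapes[5,6] or learned surrogate models of wall response by automated PFM.[7] Inversion of movies has been developed for constitutive laws of phase fields,[8,9] for parameters of geometric flows,[10] and for a coefficient that controls front drift.[11] The recent method of Jung and Kim,[9] for example, estimates five coefficients of a spatially uniform Allen–Cahn force, with a stability bound conditional on its moment residuals. To our knowledge, no earlier work determines how much imaging is needed to separate several spatially varying pinning mechanisms, or how accurately this can be done.

Here we answer both questions for a standard local model of wall motion. We borrow from the theory of elliptic inverse problems with internal data: transport equations for a coefficient,[12] reduction of redundant data to a gradient system and study of its compatibility conditions,[13,14] and control of derivatives at a point through unique continuation.[15,16] The new results are the passage count for this nonlinear moving-boundary problem, its geometric criterion, and the matching upper and lower error bounds.

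We describe a 180° wall as a curve in the image plane. Let $\nu$ be its unit normal in the direction of advance, $v>0$ its speed and $\kappa=\operatorname{div}\nu$ its curvature. The *polarity* is $e=+1$ when the up domain grows and $e=-1$ when it shrinks. A moving wall obeys

$$\mu(x)\,g(v)+\tau(x)-e\,b(x)+\sigma(x)\kappa+\nu\cdot\nabla\sigma(x)=F(t).\tag{1}$$

Here $F$ is the known applied pressure in the direction of advance. The known function $g$ is smooth and positive on an open interval of speeds, with $g'>0$. Viscous motion has $g(v)=v$, and Merz's law has $g(v)=1/\ln(v_0/v)$. The *medium* $\theta=(\mu,\tau,b,\sigma)$ consists of the four unknown fields in Table 1. No relation to the ferroelastic pattern is assumed.

**Table 1.** The four pinning mechanisms.

| Field | Mechanism | Its resistance depends on |
|---|---|---|
| $\sigma>0$ | Wall energy (random bond) | Position, curvature and direction |
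| $b$ | Built-in bias (random field) | Position and polarity |
| $\tau>0$ | Dry friction | Position only |
| $\mu>0$ | Drag or activation field | Position and speed |

The imaged window is a closed disc $\Omega$. A *passage* is one crossing of $\Omega$ by a moving wall. It is recorded by the arrival time $T(x)$, from which $\nu=\nabla T/|\nabla T|$ and $v=1/|\nabla T|$. A *protocol* consists of a polarity, a smooth closed initial wall and a smooth schedule $F$ on $[0,t_1]$. We consider protocols for which the wall stays smooth and embedded, keeps moving, and crosses all of $\Omega$ during $(0,t_1)$. They form an open set. If $g$ is unbounded, they exist for a small enough window about any point, since a circular wall can be driven for a short time at high pressure. With the polarities fixed, *generic* means belonging to a countable intersection of open dense sets of protocols in the $C^\infty$ topology.

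Suppose passages $j=1,\dots,J$ have been recorded. Put $u=(\mu,\tau,b)$, and let $Q(x)$ be the $J\times5$ matrix with rows

$$\big(g(v_j),\ 1,\ -e_j,\ \nu_j^{\mathsf T}\big).$$

With $\boldsymbol\kappa=(\kappa_j)$ and $\mathbf F=(F_j(T_j))$, equation (1) becomes

$$Q\binom{u}{\nabla\sigma}+\sigma\boldsymbol\kappa=\mathbf F.\tag{2}$$

When $J=5$ and $Q$ is invertible, write $Q^{-1}\mathbf F=(u_0,B)$ and $-Q^{-1}\boldsymbol\kappa=(H,A)$, where $u_0,H\in\mathbb R^3$ and $A,B\in\mathbb R^2$. All four are computed from the movies, and (2) reads

$$u=u_0+\sigma H,\qquad \nabla\sigma=B+\sigma A.\tag{3}$$

We use the scalar cross product and scalar curl of the plane.

**Theorem 1 (five passages).** *Let the true medium be smooth, and let the passages come from protocols.*

*(a) Choose any one of the four fields. Every single passage is reproduced exactly by a medium in which only that field varies in space. Any three passages, and any number of passages of one polarity, are reproduced by an infinite-dimensional family of media.*

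*(b) Four passages are reproduced by an infinite-dimensional family of media if, throughout $\Omega$, the matrix $Q$ has rank four and its first three columns have rank three. For generic protocols including both polarities, this holds on a small enough window about any prescribed point.*

*(c) Five passages with $Q$ invertible on $\Omega$ determine the medium if and only if $\operatorname{curl}A$ is not identically zero. Wherever $\operatorname{curl}A\ne0$,*

$$\sigma=-\frac{\operatorname{curl}B+B\times A}{\operatorname{curl}A},\qquad u=u_0+\sigma H.\tag{4}$$

*(d) Five generic protocols including both polarities determine all four fields on the whole of $\Omega$, among all media with $u$ continuous and $\sigma\in C^1$. No boundary values or reference points are needed.*

Proofs are given in Methods. Part (a) shows that, within (1), a window crossed once cannot reveal the mechanism without further assumptions, whatever algorithm is used. The forward and reverse data sets of ref. 4 are built from the same frames, so the second adds no passage. Two correlated image factors also need not mean two mechanisms. If $\rho$ is a smoothed density of ferroelastic walls and $\sigma=\sigma_0-\alpha\rho$, then (1) contains both a coincidence term $-\alpha\kappa\rho$ and an asymmetry term $-\alpha\,\nu\cdot\nabla\rho$.

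The conditions in (c) can be checked from the movies. If four passages share a polarity and the fifth is opposite, $Q$ is invertible exactly when the four points $(\nu_j,g(v_j))\in\mathbb R^3$ are not coplanar. A natural design is therefore to cross the window in three directions, cross it again much faster, and then cross it once with reversed polarity.

The argument also covers cases with fewer or more unknowns. For the first of these, three passages with pairwise distinct directions define three families of curves, tangent to $\nu_2-\nu_3$, $\nu_3-\nu_1$ and $\nu_1-\nu_2$. These curves bisect the angles between the walls. Following web geometry,[17] we call them *hexagonal* if they are the level curves of three functions without critical points whose sum is zero.

**Corollary 2.**

*(a) Known drag, including the quasistatic case $\mu=0$. Three smooth passages of one polarity with pairwise distinct directions, and one of the other polarity, determine $(\tau,b,\sigma)$ if and only if the bisector curves are not hexagonal.*

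*(b) Unknown local velocity law. Replace $\mu g$ by $\sum_{k=1}^m\mu_k(x)g_k(v)$ with $\mu_k>0$. Let the $g_k$ be positive and real-analytic, with $g_k'>0$ and $1,g_1,\dots,g_m$ linearly independent. Then $m+4$ generic protocols including both polarities determine all $m+3$ fields.*

*(c) Unknown field coupling. Replace $F$ in (1) by $\chi(x)F$, with $\chi>0$ smooth and unknown. Then six generic protocols including both polarities determine $(\mu,\tau,b,\sigma,\chi)$ up to one common constant factor.*

Case (c) is relevant to polycrystals, where the coupling to the field depends on the local polar axis. Its constant factor is unavoidable, because the equation is homogeneous in the five fields.

Formula (4) differentiates the data three times, so segmented images need a different treatment. Let frames be taken at intervals $\Delta$. Define $\hat T_j(x)$ as $\Delta$ times the number of frames in which the pixel at $x$ is labeled as not yet crossed. If pixels have diameter $d$ and an area-weighted fraction $\eta$ of all labels is wrong, then

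$$\|\hat T_j-T_j\|_{L^1}\le|\Omega|\big(\Delta+d\,\|\nabla T_j\|_\infty+t_1\eta\big).$$

This holds however the errors of the segmentation network are correlated. More generally, fix $1\le p\le\infty$, write $\|\cdot\|$ for the $L^p(\Omega)$ norm, and assume only that $\|\hat T_j-T_j\|\le\varepsilon$.

Fix $s>2$. Let $\mathcal K$ be the set of $\theta$ with $\|u\|_{C^s}\le K$ and $\|\sigma\|_{C^{s+1}}\le K$, where $C^s$ means $C^{s-1,1}$ for integer $s$. Define the residual

$$N_j[T;\theta]=\mu\,G(\nabla T)+\tau-e_jb+\operatorname{div}\big(\sigma\,n(\nabla T)\big)-F_j(T).$$

Here $G$ and $n$ are smooth functions on $\mathbb R^2$ that equal $g(1/|P|)$ and $P/|P|$ on a known annulus whose interior contains the true gradients. Each $F_j$ is extended smoothly to $\mathbb R$. As in weak-form regression,[18] we measure residuals in a norm that moves derivatives off the data:

$$\|f\|_-=\inf\Big\{\sum_{|\alpha|\le2}\|f_\alpha\|:\ f=\sum_{|\alpha|\le2}\partial^\alpha f_\alpha\Big\}.$$

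The estimator has two steps:

1. Let $\tilde T_j$ be a closest function to $\hat T_j$ in $L^p$ subject to $\|\tilde T_j\|_{W^{2,\infty}}\le K$.
2. Let $\hat\theta$ minimize $\sum_j\|N_j[\tilde T_j;\theta']\|_-$ over $\theta'\in\mathcal K$.

Both steps are convex, and both minima exist by compactness. Neither requires simulating the wall or knowing $\varepsilon$.

**Theorem 3 (optimal accuracy).**

*(a) Let $\theta\in\mathcal K$. Let five passages $T_j\in C^3(\Omega)$ satisfy $\|T_j\|_{W^{2,\infty}}\le K$, with $Q$ invertible on $\Omega$ and $\operatorname{curl}A\not\equiv0$. Then, for small $\varepsilon$,*

$$\|\hat\sigma-\sigma\|\le C\varepsilon^{\frac{s+1}{s+2}},\qquad \|\hat u-u\|+\|\nabla\hat\sigma-\nabla\sigma\|\le C\varepsilon^{\frac{s}{s+2}}.\tag{5}$$

*The constant is uniform over $\theta\in\mathcal K$ and over passages in a $C^3$ neighborhood of the given ones.*

*(b) If the passages are also smooth, and $\zeta$ is a smooth function with compact support in the interior of $\Omega$ on which $\operatorname{curl}A\neq0$, then $|\int\zeta\,(\hat\theta-\theta)\,dx|\le C_\zeta\,\varepsilon$.*

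*(c) Take a smooth medium with norms strictly below $K$, any finite list of protocols, and any one of the four fields. There is $c>0$ such that, for all small $\varepsilon$, some medium in $\mathcal K$ has the following properties:*

- *It differs from the true medium only in that field.*
- *The difference in $L^1$ is at least $c\,\varepsilon^{(s+1)/(s+2)}$ for $\sigma$, and at least $c\,\varepsilon^{s/(s+2)}$ for $\mu$, $\tau$ or $b$.*
- *Its arrival times under the same protocols differ from the true ones by at most $\varepsilon$ everywhere in $\Omega$, and converge to them in $C^3$ as $\varepsilon\to0$.*

The two media in (c) can produce the same data, so any method errs by at least half their distance on one of them. The exponents in (5) are therefore optimal for each mechanism. The proof of Theorem 1(d) shows that the conditions on $Q$ and $A$ hold generically on a small window about any prescribed point.

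These results make the question posed in ref. 4 quantitative. The left side of (1), evaluated with $\hat\theta$, estimates the pressure needed to move a wall of any direction, curvature, polarity and speed. It replaces the decoded intensity as a measure of pinning. Each recovered field can then be projected onto smooth descriptors of the ferroelastic map, to test which mechanism the ferroelastic walls act through. By (b), these projections have error $O(\varepsilon)$.

The scope is set by the model. It assumes a two-dimensional wall with isotropic energy, in a medium that does not change between passages and is smooth on the scale being reconstructed. It omits avalanches, thermal noise, long-range depolarization fields and the memory caused by screening charges.[19] Strong obstacles may prevent smooth passages across a large window, which must then be subdivided. Exceptional geometries or boundary information could allow four passages to suffice. We have not tested the estimator on experimental or simulated data.

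To summarize, within the local force balance (1), five generic passages separate wall energy, bias, friction and drag, and four generically do not do so on small windows. The recovery is explicit for exact data, and a convex estimator attains the best possible exponents under arbitrary segmentation errors. The required crossings in different directions, speeds and polarities give a concrete protocol for automated PFM.

## Methods

*Standard facts*

Write a nearby wall as a normal graph $\xi$ over a given smooth solution. Since $\partial v/\partial\kappa=-\sigma/(\mu g')<0$, equation (1) becomes a scalar uniformly parabolic equation on the circle. We use three standard facts.

- By the implicit function theorem in parabolic Hölder spaces, the solution persists on $[0,t_1]$ under small changes of the protocol and small changes of $(u,\sigma)$ in $C^2\times C^3$. In a smooth medium it depends smoothly on the protocol.[20]
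- A linear uniformly parabolic equation with bounded coefficients obeys the maximum principle. With coefficients and source in $C^{\alpha,\alpha/2}$, its solutions obey interior estimates in $C^{2+\alpha,1+\alpha/2}$.[20]
- A solution of such a linear equation with smooth coefficients that vanishes at one time vanishes at all earlier times.[21]

*Non-uniqueness and reconstruction: Theorem 1(a)–(c)*

Let $\Phi$ consist of the first three columns of $Q$. Since (1) is linear in the medium, a second medium reproduces the passages exactly when the difference $(\delta u,z)$, with $z=\delta\sigma$, satisfies

$$\Phi\,\delta u+\big(\operatorname{div}(z\nu_j)\big)_j=0.\tag{6}$$

Small multiples of a solution preserve the positivity constraints.

For one passage, set three fields to constants and solve (1) for the fourth. For $b$, $\tau$ or $\mu$ this is algebraic, and a large constant $eb$ makes $\tau$ or $\mu$ positive. For $\sigma$ it is a linear differential equation along the normal trajectories from the initial wall. Large initial values keep $\sigma$ positive.

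If all polarities equal $e$, take $\delta\mu=z=0$ and $\delta\tau=e\,\delta b$, with $\delta b$ arbitrary. If $J\le3$, choose an open set on which $\Phi$ has constant rank. If the rank is below three, take $z=0$ and let $\delta u$ be a local smooth null vector times any bump function. If the rank is three, let $z$ be any bump function and solve (6) for $\delta u$. This proves (a).

In (b), the cofactors of $\Phi$ give a smooth nonzero vector $\lambda$ with $\lambda^{\mathsf T}\Phi=0$. Equation (6) is solvable for $\delta u$ exactly when

$$a\cdot\nabla z+(\lambda\cdot\boldsymbol\kappa)z=0,\qquad a=\sum_j\lambda_j\nu_j.$$

Since $Q$ has rank four, $a$ has no zeros on $\Omega$, and hence none on a slightly larger disc. By the Poincaré–Bendixson theorem, a trajectory through the center leaves that larger disc in both directions. Take a thin flow box around it whose ends lie outside $\Omega$. Prescribe arbitrary compactly supported values of $z$ on a transversal, integrate along $a$, and extend by zero. This gives the infinite-dimensional family. Genericity is proved in the next subsection.

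In (c), taking the curl of $\nabla\sigma=B+\sigma A$ gives $0=\operatorname{curl}B+\sigma\operatorname{curl}A+B\times A$, which is (4). Differences of media satisfy $\nabla z=zA$ and $\delta u=zH$. By integration along segments, $z$ is either identically zero or nowhere zero. In the second case $A=\nabla\ln|z|$, so $\operatorname{curl}A\equiv0$. Conversely, if $\operatorname{curl}A\equiv0$, then $A=\nabla\psi$ on the disc and $z=\exp\psi$ is a nonzero solution. ∎

*Generic protocols: Theorem 1(d)*

Fix $x_0\in\Omega$. Consider one passage, crossing $x_0$ at time $t_0$, and let $\ell$ be arclength along the wall.

**Step 1.** The map from protocols to

$$X=(\nu,\kappa,\kappa_\ell,\kappa_{\ell\ell},F,F')\quad\text{at }(x_0,t_0)$$

has surjective differential. To see this, note that the first-order normal displacement $\xi$ solves a linear parabolic equation, with initial data given by the change of initial wall and a source proportional to $\delta F$.

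For $\delta F=0$, the derivatives of $\xi(\cdot,t_0)$ of orders $0$ through $4$ at $x_0$ take all values as the initial data vary. Otherwise some nonzero linear combination of them would always vanish. Use this combination, a distribution supported at $x_0$, as terminal data for the adjoint equation. The adjoint solution is smooth for $t<t_0$ and vanishes at $t=0$. Backward uniqueness, applied in reversed time, makes it zero, which is a contradiction.

By linearity, these five derivatives can be prescribed for any $\delta F$. Choose $\xi(x_0,t_0)=0$, so that the crossing time is unchanged to first order. The next four derivatives change $(\nu,\kappa,\kappa_\ell,\kappa_{\ell\ell})$ through a triangular matrix with diagonal entries $\pm1$. The values $\delta F(t_0)$ and $\delta F'(t_0)$ are free. This proves the claim.

**Step 2.** We may replace $X$ by the local coordinates

$$Y=(\nu,\kappa,\kappa_\ell,v,\partial_\nu\kappa,\partial_\nu v).$$

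Indeed, (1) gives $v$, with $\partial v/\partial F=1/(\mu g')$. Its first tangential derivative gives $v_\ell$ as a function of $(\nu,\kappa,\kappa_\ell,v)$. Its second gives $v_{\ell\ell}=-\sigma\kappa_{\ell\ell}/(\mu g')$ plus a function of the same variables. The kinematic identity $v\,\partial_\nu\kappa=-v_{\ell\ell}-\kappa^2v$ then gives $\partial_\nu\kappa$. Finally, the normal derivative of (1) gives $\partial_\nu v$, with coefficient $1/(\mu g'v)$ on $F'$. The change of variables is triangular with nonzero diagonal. Hence every neighborhood of a protocol realizes an open set of values of $Y$.

**Step 3.** Let $q_j$ be the last two entries of column $j$ of $Q^{-1}$, so that $A=-\sum_j\kappa_jq_j$. Label the passages so that 1, 2 and 3 share a polarity and 4 is opposite. Consider the algebraic configuration

$$\nu_1=(1,0),\quad\nu_2=(0,1),\quad\nu_3=(-1,0),\quad v_1=v_2=v_3=v_4\ne v_5.$$

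For a null vector of $Q$, rows 1–3 force the last two entries to vanish. Row 4 then forces the bias entry to vanish, and row 5 the drag entry. The friction entry follows, so $\det Q\neq0$. Rows 1–3 also give $q_1=(\tfrac12,-\tfrac12)$, so $\nu_1\times q_1\ne0$.

Both $\det Q$ and $(\det Q)(\nu_1\times q_1)$ are polynomials in the $g(v_j)$ and trigonometric polynomials in the angles of the $\nu_j$. Neither is identically zero, so both are nonzero on an open dense set.

On that set, vary $\partial_\nu\kappa_1$ with all other $Y$ coordinates fixed. The $q_j$ and their gradients do not change, because they depend only on $\nu$, $v$, $\kappa$, $v_\ell$ and $\partial_\nu v$ of the passages. Here we use that $\partial_\nu\nu$ is tangential with component $-v_\ell/v$. Thus $\operatorname{curl}A$ is affine in $\partial_\nu\kappa_1$, with nonzero slope $-\nu_1\times q_1$.

**Step 4.** By Steps 2 and 3, the protocols with $\det Q(x_0)\neq0$ and $\operatorname{curl}A(x_0)\neq0$ form an open dense set. Intersect these sets over a countable dense set of points $x_0$. For the resulting protocols, (4) determines the medium on a dense subset of $\Omega$, and continuity determines it everywhere. This proves (d).

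For four passages of mixed polarity, append an arbitrary fifth row. Step 3 shows that the original four rows are generically independent at $x_0$. The matrix $\Phi$ has rank three as soon as two passages of equal polarity have different speeds. This completes (b). ∎

*Variants: Corollary 2*

(a) With $\delta\mu=0$, equation (6) is solvable for $\delta\tau$ and $\delta b$ exactly when $z(\nu_1-\nu_2)$ and $z(\nu_2-\nu_3)$ are divergence-free. Three distinct unit vectors form a nondegenerate triangle, so these conditions prescribe $\nabla z$ as $z$ times a known vector field. A nonzero solution therefore has no zeros. The stream functions of the three fields $z(\nu_i-\nu_j)$ then have no critical points and can be chosen to sum to zero, so the curves are hexagonal.

Conversely, the rotated gradients of three such functions have the form $z_1(\nu_2-\nu_3)$, $z_2(\nu_3-\nu_1)$ and $z_3(\nu_1-\nu_2)$. Their sum is zero, which forces $z_1=z_2=z_3$. This common value is a nonzero solution.

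(b) The matrix $Q$ is now square of size $m+4$, and $\mu g'$ is replaced by $\sum_k\mu_kg_k'>0$. In Step 3, keep rows 1–4 and choose the other $m$ speeds so that the matrix $[g_k(v_{4+l})-g_k(v_1)]_{k,l}$ is invertible. Linear independence makes this possible. Analyticity gives density, and the rest of the proof is unchanged.

(c) The six equations read $[Q,-\mathbf F](u,\nabla\sigma,\chi)^{\mathsf T}=-\sigma\boldsymbol\kappa$. Substituting for $\mathbf F$ gives

$$\det[Q,-\mathbf F]=-(\sigma/\chi)\det[Q,\boldsymbol\kappa].$$

Order the passages so that the first five include both polarities. When their rows of $Q$ are independent, the right side is a nonconstant affine function of $\kappa_6$. Steps 1–4 therefore make the determinant generically nonzero on a dense open set. There the data determine $(u,\nabla\sigma,\chi)/\sigma$. The ratio of any two admissible wall energies has zero gradient on this set, so it is constant on $\Omega$. The other fields follow by continuity. ∎

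*Error bounds: Theorem 3(a), (b)*

**Residual.** Put $w=\tilde T_j-T_j$. Since $T_j$ is feasible in the first step of the estimator, $\|w\|\le2\varepsilon$. The mean value formula gives

$$G(\nabla\tilde T_j)-G(\nabla T_j)=a\cdot\nabla w,\qquad n(\nabla\tilde T_j)-n(\nabla T_j)=M\nabla w,$$

where $a$ and $M$ have bounded Lipschitz norms. For any $\theta'\in\mathcal K$,

$$\mu'a\cdot\nabla w=\operatorname{div}(\mu'aw)-w\operatorname{div}(\mu'a),$$

$$\operatorname{div}(\sigma'M\nabla w)=\partial_i\partial_k(\sigma'M_{ik}w)-\partial_i\big(w\,\partial_k(\sigma'M_{ik})\big).$$

Also $|F_j(\tilde T_j)-F_j(T_j)|\le C|w|$. Hence

$$\|N_j[\tilde T_j;\theta']-N_j[T_j;\theta']\|_-\le C\varepsilon.$$

Apply this to $\theta'=\theta$, for which $N_j[T_j;\theta]=0$. Then use minimality and apply it to $\theta'=\hat\theta$. The result is $\|N_j[T_j;\hat\theta]\|_-\le C\varepsilon$.

Put $z=\hat\sigma-\sigma$ and $\delta u=\hat u-u$. These residuals form the vector $Q(\delta u,\nabla z)^{\mathsf T}+z\boldsymbol\kappa$. Multiplication by $Q^{-1}\in C^2$ is bounded in $\|\cdot\|_-$, so

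$$\nabla z=zA+r,\qquad\delta u=zH+r',\qquad\|r\|_-+\|r'\|_-\le C\varepsilon.\tag{7}$$

**Coercivity.** For all $f\in W^{1,p}(\Omega)$,

$$\|f\|\le C\|\nabla f-fA\|.\tag{8}$$

Otherwise a normalized sequence violating (8) would be bounded in $W^{1,p}$. A subsequence would converge in $L^p$ to a nonzero solution of $\nabla f=fA$, contradicting $\operatorname{curl}A\not\equiv0$. Inequality (8) survives small uniform changes of $A$, which gives the uniformity claimed in the theorem.

**Smoothing.** Fix a smooth $\varphi$ of integral one, compactly supported in the interior of $\Omega$. As in Sobolev's integral representation, set

$$S_hf(x)=\int\varphi(y)\,f\big(x+h(y-x)\big)\,dy,\qquad0<h\le\tfrac12.$$

By convexity this uses only values in $\Omega$. Minkowski's inequality and integration by parts in $y$ give

$$\|S_hf\|\le C\|f\|,\qquad\|S_hf\|\le Ch^{-2}\|f\|_-.\tag{9}$$

The same bounds hold with an extra factor $y-x$ in the integrand.

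Take an integer $m\ge s+1$ and put $R_h=\sum_{i=1}^m(-1)^{i+1}\binom mi S_{ih}$. Its coefficients sum to one, and $f-R_hf$ is an average of $m$-th differences. Therefore

$$\|f-R_hf\|\le Ch^\beta\|f\|_{C^\beta},\qquad \beta\in\{s,s+1\}.\tag{10}$$

**Wall energy.** Let $mh\le h_0\le\frac12$. The constants below do not depend on $h$ or $h_0$. Differentiating $S_hz$ in $h$ and using (7) and (9) gives $\|\partial_hS_hz\|\le C(\|z\|+\varepsilon h^{-2})$. Integration yields

$$\|R_hz-S_{h_0}z\|\le C\big(h_0\|z\|+\varepsilon/h\big).$$

Next, $\nabla S_{h_0}z=(1-h_0)S_{h_0}(zA+r)$. Since $A$ is Lipschitz,

$$\|\nabla S_{h_0}z-A\,S_{h_0}z\|\le C\big(h_0\|z\|+\varepsilon h_0^{-2}\big).$$

Combining these bounds with (8) and (10) gives

$$\|z\|\le C\big(h^{s+1}+\varepsilon/h+\varepsilon h_0^{-2}+h_0\|z\|\big).$$

Fix $h_0$ with $Ch_0\le\frac12$ and take $h=\varepsilon^{1/(s+2)}$. This proves the first bound in (5).

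**Other fields.** Applying $R_h$ to (7) and using (9) and (10) gives

$$\|\delta u\|+\|\nabla z\|\le C\big(h^s+\|z\|+\varepsilon h^{-2}\big),$$

which is the second bound.

For (b), the curl of (7) gives $z\operatorname{curl}A=-\operatorname{curl}r-r\times A$. Pair this identity with $\zeta/\operatorname{curl}A$ and integrate by parts to get $|\int\zeta z|\le C_\zeta\varepsilon$. The same bound with $\zeta H$ in place of $\zeta$, together with (7), controls $\int\zeta\,\delta u$. ∎

*Optimality: Theorem 3(c)*

We build a rapidly oscillating change of the medium that the wall barely detects. Choose an interior point $x_0$ and a unit vector $k$ parallel to none of the $\nu_j(x_0)$. Let $a$ be a nonzero smooth bump near $x_0$, on whose support every $k\times\nu_j$ is nonzero. Form $\theta'$ by adding

$$h^s\,a\cos(k\cdot x/h)\ \text{ to }\mu,\ \tau\text{ or }b,\qquad\text{or}\qquad h^{s+1}a\cos(k\cdot x/h)\ \text{ to }\sigma.$$

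If $a$ is small enough, $\theta'\in\mathcal K$ for all small $h$. The change in $L^1$ is at least $ch^s$ or $ch^{s+1}$, respectively.

Fix a passage and write $\mathcal E=\exp(ik\cdot x/h)$. In all four cases,

$$N_j[T_j;\theta']=h^s\operatorname{Re}\big[(f_0+hf_1)\mathcal E\big],$$

where $f_0,f_1$ are smooth, independent of $h$, and supported in $\operatorname{supp}a$. The linearization $L$ of $N_j[\,\cdot\,;\theta]$ at $T_j$ satisfies

$$L(\omega\mathcal E)=\big(h^{-2}l_0\,\omega+h^{-1}l_1[\omega]+L\omega\big)\mathcal E,\qquad l_0=-\sigma v_j(k\times\nu_j)^2,$$

with $l_1$ a first-order operator. Since $l_0\ne0$ on $\operatorname{supp}a$, we may set

$$\omega_0=-\frac{f_0}{l_0},\qquad\omega_1=-\frac{f_1+l_1[\omega_0]}{l_0},\qquad w=h^{s+2}\operatorname{Re}\big[(\omega_0+h\omega_1)\mathcal E\big].$$

Then $Lw+N_j[T_j;\theta']=O(h^{s+2})$.

The operator $N_j$ is affine in the second derivatives of $T$. Its nonlinear remainder is therefore $O(\|w\|_{C^1}\|w\|_{C^2})=O(h^{2s+1})$. The cross terms between $w$ and $\theta'-\theta$ have the same order. Since $s>1$,

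$$\|N_j[T_j+w;\theta']\|_\infty\le Ch^{s+2}.\tag{11}$$

Because $s>2$, the change $\theta'-\theta$ tends to zero in $C^{2+\alpha}\times C^{3+\alpha}$ for some $\alpha>0$. The same protocol therefore has an exact solution in the medium $\theta'$. It is a normal graph $\xi'$ over the original wall, with $\xi'\to0$ in $C^{2+\alpha,1+\alpha/2}$. Differentiating its equation twice and applying the interior estimates bounds all third derivatives of $\xi'$ in a Hölder norm. By interpolation, its arrival time $T_j'$ tends to $T_j$ in $C^3(\Omega)$.

The level curves of $T_j+w$ form another normal graph $\xi$, with $\|\xi\|_\infty\le Ch^{s+2}$ and $\xi\to0$ in $C^2$. Both graphs start from the original initial wall. By (11), $\xi'-\xi$ solves a linear uniformly parabolic equation with bounded coefficients, zero initial data and a source of size $O(h^{s+2})$. The maximum principle gives $\|\xi'-\xi\|_\infty\le Ch^{s+2}$. Speeds are bounded below, so $\|T_j'-T_j\|_\infty\le Ch^{s+2}$ for every $j$. Choosing $h$ with $Ch^{s+2}=\varepsilon$ completes the proof. ∎

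**Data Availability Statement**

No experimental or simulated data were generated or analyzed.
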